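\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\Gw}{\Gamma_{\rm w}}
\newcommand{\Gs}{\Gamma_{\rm ws}}
\newcommand{\Go}{\Gamma_{\rm out}}

\begin{document}

\title{On Subsonic and Sonic Jet Flows for a Given Surrounding Pressure:
Unconditional Uniqueness and the Exact Range of Existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider compressible jets issuing at a given surrounding pressure from a finite plane
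convergent nozzle with straight walls. The free boundary consists of a streamline and a level
set of the velocity potential. Wang and Xin solved this problem for large mass flux, within a
class of flows with a prescribed lower bound on the speed and upper bound on the potential.
We remove all three restrictions and also allow a sonic free boundary. For every nozzle, a jet
exists if and only if the mass flux lies in a certain closed interval, and it is then unique.
The largest flux gives the radial flow. The smallest gives an infinitely long jet in the
subsonic case, and a jet with a straight outlet in the sonic case. For fixed mass flux, the
admissible nozzle lengths form an interval if the nozzle is narrow, but we show that this can
fail for wide nozzles. Subsonic jets have the optimal regularity $C^{1,1/2}$.
\\[6pt]
{\sl Keywords:} Free boundary, Jet flow, Hodograph plane, Obstacle problem.
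\\
{\sl 2020 MR Subject Classification:} 35R35 76N10 35J70
\end{abstract}

\section{Introduction}

The subject of this paper is a gas that leaves a convergent nozzle and enters a medium of
known pressure. The classical theory of such jets goes back to Chaplygin
(\cite{Chaplygin,Bers}). For a jet from an infinite vessel with plane walls, Ovsiannikov
\cite{Ov} found that at the critical pressure the flow becomes uniform along a straight sonic
line at a finite distance. Alt, Caffarelli and Friedman \cite{ACF} constructed subsonic jets by
a variational method. Later work treats semi-infinite nozzles with given surrounding pressure
\cite{CDX,CWX}, rotational flows \cite{LSTX}, divergent nozzles \cite{NWG}, and the uniqueness
of asymmetric incompressible jets \cite{CG}. We study the problem posed by Wang and Xin
\cite{WX}, in which the nozzle is finite, both the pressure and the mass flux are given, and
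the jet ends on a free level set of the potential.

The flow is steady and irrotational, with $P=\rho^\gamma/\gamma$ and $\gamma>1$. At speed $q$
the density and the flux density are
\[
\rho=\Big(1-\frac{\gamma-1}2q^2\Big)^{1/(\gamma-1)},\qquad \tau(q)=\rho q,
\]
and the critical speed is $c_*=\sqrt{2/(\gamma+1)}$. The surrounding pressure $P_e$
corresponds to a speed $c_e\in(0,c_*]$. We write $\rho_e,\tau_e$ for the values of $\rho,\tau$
at $c_e$, and $J_e=1/\gamma-P_e$.

Let $0<\vt<\pi/2$ and $0<R<R_0$. The upper half of the nozzle has the inlet and the wall
\[
\Gin=\{R_0(-\cos t,\sin t):0\le t\le\vt\},\qquad
\Gw=\{r(-\cos\vt,\sin\vt):R\le r\le R_0\}.
\]
The end $r=R$ of the wall is called the lip. The flow region $\Omega$ is bounded by $\Gin$,
$\Gw$, a free streamline $\Gs$ starting at the lip, a free outlet $\Go$, and a part $\Gamma_0$
of the $x$-axis. With $\nu$ the outer normal and $\xi$ an unknown constant, the problem is
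\begin{align}
&\operatorname{div}(\rho\nabla\vp)=0&&\text{in }\Omega,\label{p1}\\
&\vp=0\ \text{ on }\Gin,\qquad -\int_{\Gin}\rho\nabla\vp\cdot\nu\,dl=m,\label{p2}\\
&\nabla\vp\cdot\nu=0&&\text{on }\Gamma_0\cup\Gw\cup\Gs,\label{p3}\\
&|\nabla\vp|=c_e&&\text{on }\Gs\cup\Go,\label{p4}\\
&\vp=\xi&&\text{on }\Go.\label{p5}
\end{align}

The main theorem of \cite{WX} assumes $c_e<c_*$ and involves a constant $c_l\in(0,c_e)$
determined by $c_e$ and $\gamma$. It is subject to the restrictions
\begin{equation}\label{restr}
m>R_0\vt\,\tau(c_l),\qquad \inf_\Omega|\nabla\vp|\ge c_l,\qquad \sup_\Omega\vp\le R_0c_l .
\end{equation}
Under them, and for $m<R_0\vt\tau_e$, a solution exists exactly when $R$ lies in an interval
with left endpoint $\hat R=m/(\vt\tau_e)$. It is unique in this class, and is of class
$C^{1,\alpha}$ for $\alpha<1/2$. Flows violating \eqref{restr} are left open in \cite{WX},
where infinitely long subsonic or sonic jets are also announced for small $\vt$. We know of no
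later work that removes \eqref{restr}.

We solve the problem for all $\vt$, $R$, $m$ and $c_e\le c_*$, without \eqref{restr}. A jet
exists if and only if $m_*(R)\le m\le R\vt\tau_e$, and it is unique. For $c_e<c_*$, the number
$m_*(R)$ is the flux of the only infinitely long jet from the nozzle. One might expect that
the description by an interval of radii $R$ also survives without \eqref{restr}. We prove
that it does for narrow nozzles, and that it does not for wide ones.

The restrictions \eqref{restr} come from the inlet condition. In the potential plane this is
a Robin condition of the wrong sign, and the comparison principle for its linearization fails
for long flows. We work in the hodograph plane instead. There the equations are linear,
$\Gs\cup\Go$ lies on a known line, and the inlet becomes the free boundary. We locate it by an
obstacle problem, following an idea of Baiocchi \cite{Ba} that Brezis and Stampacchia
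\cite{BS} applied to flows past profiles (see also \cite{Hu,Sa}). The Leray--Schauder
principle then gives a connected family of jets from a fixed nozzle. The main new step is
Proposition \ref{touch}: two jets whose inlet speeds and final angles are weakly ordered are
either equal or strictly ordered. A sweeping argument of the classical kind, run along the
connected family, shows that there are no other jets.

In \S\,2 we state the results, pass to the hodograph plane and bound the mass flux. Jets are
constructed in \S\,3 from two auxiliary problems. In \S\,4 we prove compactness and
uniqueness, and study the admissible nozzles.

\section{Main results and formulation in the hodograph plane}

\subsection{Main results}

\begin{definition}\label{jet}
A \emph{finite jet} is a pair $(\vp,\Omega)$ with the following properties. The curves $\Gs$
and $\Go$ are compact $C^1$ arcs, and $\Gs$ may reduce to the lip. Together with $\Gin$, $\Gw$
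and a segment $\Gamma_0$ with left endpoint $(-R_0,0)$, they form a Jordan curve. Its interior
$\Omega$ lies on the side of $\Gin$ facing the origin. The function
$\vp\in C^2(\Omega)\cap C^1(\overline\Omega)$ satisfies \eqref{p1}--\eqref{p5}, and
$0<|\nabla\vp|<c_*$ on $\overline\Omega\setminus(\Gs\cup\Go)$.

An \emph{infinite jet} is defined in the same way, except that $\Go$ is absent, $\Gamma_0$
and $\Gs$ extend to $x=+\infty$, $\Omega$ lies in a horizontal half-strip, and
$\nabla\vp\to(c_e,0)$ at infinity. A \emph{jet} is a finite or an infinite jet.
\end{definition}

\begin{theorem}\label{main}
Let $0<\vt<\pi/2$, $0<c_e\le c_*$ and $R_0>0$. There is a continuous function $m_*$ on
$(0,R_0)$, with
\begin{equation}\label{mstar}
\frac{J_e}{c_e}R\sin\vt<m_*(R)<\tau_eR\sin\vt,
\end{equation}
such that for $0<R<R_0$ and $m>0$ a jet exists if and only if
\[
m_*(R)\le m\le R\vt\tau_e .
\]
This jet is unique. It is finite if $m>m_*(R)$. If $m=m_*(R)$, it is infinite when $c_e<c_*$,
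and it is finite, with $\Go$ a vertical segment, when $c_e=c_*$.
\end{theorem}

\begin{theorem}\label{prop}
Write the velocity of this jet as $q(\cos t,-\sin t)$.

{\rm(i)} We have $q<c_e$ and $0<t<\vt$ in $\Omega$. The arcs $\Gs$ and $\Go$ are strictly
convex, except for the vertical outlet above. The arc $\Gs$ reduces to a point if and only if
$m=R\vt\tau_e$, and the flow is then radial.

{\rm(ii)} For fixed $R$, the speed at each point of $\Gin$ and the value of $t$ at the far end
of $\Gs$ are continuous and strictly increasing in $m$. The latter runs from $0$ to $\vt$.

{\rm(iii)} If $c_e<c_*$, then $\vp$ is $C^\infty$ on $\overline\Omega$ away from the endpoints
of $\Gs$, and belongs to $C^{1,1/2}\cap H^2$ on bounded parts of $\overline\Omega$. Unless the
flow is radial, it is not $C^{1,\alpha}$ at the lip for any $\alpha>1/2$.
\end{theorem}

For $c_e<c_*$ and $0<m<R_0\vt\tau_e$, the radii for which \eqref{p1}--\eqref{p5} has a finite
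solution therefore form the set
\[
\mathscr R(m)=\{R\in[\hat R,R_0):m_*(R)<m\}.
\]

\begin{theorem}\label{shape}
Let $c_e<c_*$.

{\rm(i)} If $\vt<\sqrt3\,\rho_e/4$, then $m_*$ is strictly increasing. Hence each
$\mathscr R(m)$ is an interval $[\hat R,R^*)$ with $\hat R<R^*\le R_0$.

{\rm(ii)} If $\vt\cot\vt<J_e/(2c_e^2)$, then $m_*$ is not monotone, and $\mathscr R(m)$ is
disconnected for all $m$ in a nonempty open interval.
\end{theorem}

\begin{remark}
By Theorem \ref{prop}(iii), for $c_e<c_*$ the finite jets have all the regularity required of
solutions in \cite{WX}. The set $\mathscr R(m)$ is relatively open in $[\hat R,R_0)$. So
whenever the closed interval found in \cite{WX} ends before $R_0$, solutions exist beyond it.
The exponent $1/2$ also appears in \cite{CWX} for a different jet problem.
\end{remark}

\begin{remark}
The hypothesis of Theorem \ref{shape}(ii) holds for all $\vt$ near $\pi/2$. We do not decide
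whether $m_*$ is monotone for the angles between the two ranges. Theorems \ref{main} and
\ref{prop} do cover those angles.
\end{remark}

\subsection{Formulation in the hodograph plane}

Put $z=(x,y)$, $e=(\cos t,-\sin t)$ and $n=(\sin t,\cos t)$. The velocity is $qe$, and the
stream function has gradient $\tau n$. Thus
\begin{equation}\label{dz}
dz=\frac eq\,d\vp+\frac n\tau\,d\psi .
\end{equation}
In the variables $(q,t)$, the right side is closed exactly when Chaplygin's equations hold:
\begin{equation}\label{ch}
\vp_q=A'\psi_t,\qquad\psi_q=-B'\vp_t,\qquad\text{where }
A'(q)=\frac{q\tau'}{\tau^2},\quad B'(q)=\frac\tau{q^2}.
\end{equation}
They imply the two equations
\[
(\vp_q/A')_q+B'\vp_{tt}=0,\qquad(\psi_q/B')_q+A'\psi_{tt}=0,
\]
which we call the $\vp$-equation and the $\psi$-equation. With $M$ the Mach number,
$\tau'=\rho(1-M^2)$. The function $K=A'/B'=(1-M^2)/\rho^2$ decreases from $1$ to a simple zero
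as $q$ goes from $0$ to $c_*$. In the variable $\sigma=B(c_e)-B(q)$, \eqref{ch} reads
$\vp_\sigma=-K\psi_t$, $\psi_\sigma=\vp_t$.

We shall use
\[
h=-z\cdot e,\qquad p=z\cdot n,\qquad W=q(R_0-h)-\vp .
\]
Here $W-R_0q$ is the Legendre transform of $\vp$. From \eqref{dz} and \eqref{ch},
\begin{gather}
h_q=-\frac{\vp_q}q,\quad h_t=p-\frac{\vp_t}q,\quad p_q=\frac{\psi_q}\tau,\quad
p_t=\frac{\psi_t}\tau-h,\quad(\tau h)_q=-\tau'p_t,\label{hp}\\
W_q=R_0-h,\quad W_t=-qp,\quad\Big(\frac Wq\Big)_q=\frac\vp{q^2},\quad
\mathcal LW:=(\tau W_q)_q+\frac{\tau'}qW_{tt}=R_0\tau'.\label{W}
\end{gather}
In particular $\mathcal L(qp)=0$.

Let $g:[0,\vt]\to(0,c_e)$ be continuous and $\beta\in[0,\vt]$. They will be the speed on the
inlet and the angle at the far end of $\Gs$. Set
\[
G=\{0<t<\vt,\ g(t)<q<c_e\},\qquad O=\{c_e\}\times(0,\beta),\qquad S=\{c_e\}\times(\beta,\vt).
\]

\begin{definition}\label{hjet}
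A \emph{hodograph jet} $(\beta,g,\vp,\psi)$ consists of $\beta$, a nondecreasing $g$, and a
smooth solution of \eqref{ch} in $G$, continuous on $\overline G\cap\{q<c_e\}$, such that,
with $m=R_0\int_0^\vt\tau(g)\,dt$:
\begin{itemize}
\item[(H1)] $\vp=0$ and $\psi=R_0\int_0^t\tau(g)$ on $q=g(t)$, $\psi=0$ on $t=0$, and $\psi=m$
on $t=\vt$;
\item[(H2)] $\psi_t\ge0$ and $\vp_t\le0$, so that $\vp_q\ge0$ and $\psi_q\ge0$;
\item[(H3)] as $q\uparrow c_e$, $\psi\to m$ locally uniformly on $(\beta,\vt)$, and $\vp$
tends to a finite constant $\xi$ locally uniformly on $(0,\beta)$.
\end{itemize}
Its \emph{radius} is $R=R_0-\int_{g(\vt)}^{c_e}q^{-1}\vp_q(q,\vt)\,dq$.
\end{definition}

We always extend $g$ and $\vp$ evenly across $t=0$ and $t=\vt$, $\psi$ oddly across $t=0$,
and $m-\psi$ oddly across $t=\vt$. The extensions solve \eqref{ch}. We also set $\vp=0$ for
$q<g(t)$. The next lemma collects linear facts that remain valid when the equations
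degenerate at $c_e=c_*$.

\begin{lemma}\label{lin}
{\rm(i)} Let $(\vp,\psi)$ solve \eqref{ch} in $(q_1,c_e)\times(t_1,t_2)$ with $\psi$ bounded.
If $\vp$ or $\psi$ tends to a constant in $L^1_{\rm loc}(t_1,t_2)$ as $q\uparrow c_e$, then
both are smooth up to $q=c_e$.

{\rm(ii)} Let $v$ be a positive solution of the $\psi$-equation near $(c_e,t_0)$, of class
$C^1$ up to $q=c_e$. If $v(c_e,t_0)=0$, then $v_q(c_e,t_0)<0$.

{\rm(iii)} Let $v$ be bounded below in a domain of the form $G$, and solve the
$\psi$-equation or $\mathcal L(qv)=0$. Assume $\liminf v\ge0$ on $\partial G\cap\{q<c_e\}$.
Assume that finitely many points divide the side $q=c_e$ into open intervals, on each of which
either $\liminf v\ge0$, or $v$ is $C^1$ up to the interval and $v_q\ge0$. Then $v\ge0$.
\end{lemma}

\begin{proof}
(i) Mollify in $t$. Since $\psi_{\sigma\sigma}=-K\psi_{tt}$, the mollified function
$\psi^\ep$ is smooth up to $\sigma=0$. There either $\psi^\ep$ is a constant, which we
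subtract, or $\psi_\sigma^\ep=0$. Let $\eta$ be a cutoff with $\eta_\sigma=0$ near $\sigma=0$.
Each $v=\partial_t^j\psi^\ep$ satisfies
\[
\iint\eta^2(v_\sigma^2+Kv_t^2)\le4\iint(\eta_\sigma^2+K\eta_t^2)v^2
\le C\iint_{\operatorname{supp}\eta}Kv^2 .
\]
By induction on $j$, all $\partial_\sigma\partial_t^j\psi$ are locally square integrable up
to $\sigma=0$. Hence all $\partial_t^j\psi$ are continuous up to $\sigma=0$, and the equations
give the other derivatives.

(ii) Let $f''=k^2Kf$, $f(0)=0$, $f'(0)=1$, with $k$ large. On a small rectangle with
$|t-t_0|<\pi/(2k)$, the maximum principle gives $v\ge\ep f(\sigma)\cos k(t-t_0)$.

(iii) In the second case replace $v$ by $v/\cos t$, noting that $\mathcal L(q\cos t)=0$. In
both cases $(a_1v_q)_q+(a_2v_t)_t=0$, with $a_1,a_2$ bounded and positive in $G$. Let
$w=(-v-\ep)_+$, and let $\eta$ vanish near the finitely many exceptional points. Testing with
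$\eta^2w$ gives
\[
\iint\eta^2(a_1w_q^2+a_2w_t^2)\le C\iint|\nabla\eta|^2 .
\]
For logarithmic cutoffs $\eta\to1$ the right side tends to zero. So $w$ is constant, hence
zero.
\end{proof}

\begin{lemma}\label{mono}
Let $g$ be nondecreasing, with smooth even extension. Let $(\vp,\psi)$ solve \eqref{ch} in
$G$, be continuous on $\overline G\cap\{q<c_e\}$, and satisfy {\rm(H3)} for some $m>0$. Assume
that $\vp\ge0$, $\vp=0$ on $q=g(t)$, $0\le\psi\le m$, $\psi=0$ on $t=0$ and $\psi=m$ on
$t=\vt$. Assume also that
\begin{equation}\label{order}
\limsup_{(q,t)\to(c_e,t_2)}\vp\le\liminf_{(q,t)\to(c_e,t_1)}\vp
\qquad(0\le t_1<t_2\le\vt),
\end{equation}
with the left side finite. Then {\rm(H2)} holds.
\end{lemma}

\begin{proof}
Let $\ep>0$ be small. On $-\ep/2<t<\vt-\ep/2$ consider $v=\vp(q,t+\ep)-\vp(q,t)$. There
$g(t+\ep)\ge g(t)$, so $v$ solves the $\vp$-equation where it is positive. It vanishes on the
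two lateral sides by evenness. On $q=c_e$ we have $\limsup v\le0$, by \eqref{order} and, at
the two ends, by Lemma \ref{lin}(i). Hence $v\le0$, and $\vp_t\le0$.

By Schauder theory, $\vp$ and $\psi$ are smooth up to $q=g(t)$, and there
$\psi_t=\vp_q/A'\ge0$. Now consider $v=\psi(q,t+\ep)-\psi(q,t)$ for $0<t<\vt-\ep$ and
$q>g(t+\ep)$. We have $v\ge-o(\ep)$ on $q=g(t+\ep)$ and $v\ge0$ on the lateral sides. On
$q=c_e$, we have $\liminf v\ge0$ for $t+\ep>\beta$ and $v_q=0$ for $t+\ep<\beta$. Lemma
\ref{lin}(iii) gives $v\ge-o(\ep)$ everywhere, so $\psi_t\ge0$.
\end{proof}

\begin{lemma}\label{corner}
A hodograph jet satisfies $\psi_t>0$ for $g(t)<q<c_e$ and on $\{c_e\}\times[0,\beta)$, and
$\vp_t<0$ on $S$. If $\beta>0$, then $\vp,\psi\in C(\overline G)$. If $\beta=0$, they are
continuous except at $(c_e,0)$. There $\vp$ tends to $\xi:=\sup\vp$, which is finite if and
only if $c_e=c_*$.
\end{lemma}

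\begin{proof}
By Lemma \ref{lin}(i) and reflection, $\vp$ and $\psi$ are smooth up to $q=c_e$, except at
$(c_e,\beta)$ when $\beta<\vt$. The strict inequalities follow from the strong maximum
principle and Lemma \ref{lin}(ii), applied to $\psi_t$ and to $m-\psi$.

Let $0<\beta<\vt$, and use the variables $(\sigma,t)$. The functions $u=m-\psi$ and
$w=\xi-\vp$ are nonnegative, with $u_\sigma=w_t\ge0$ and $w_\sigma=-Ku_t\ge0$. For small
$\sigma$ put $r=\sigma\sqrt{K(\sigma)}$. After rescaling
$(\sigma/2,2\sigma)\times(\beta-3r,\beta+3r)$ to a fixed rectangle, the equations for $u$ and
$w$ are elliptic uniformly in $\sigma$. So both satisfy Harnack's inequality on
$\{\sigma\}\times[\beta-2r,\beta+2r]$ with a fixed constant. By monotonicity,
\[
\omega(\sigma):=u(\sigma,\beta-2r)-u(0,\beta-0)\to0\qquad(\sigma\to0).
\]
Integrate $w_\sigma=-Ku_t$ over $(0,\sigma)\times(\beta-2r,\beta-r)$, and $u_\sigma=w_t$ over
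$(0,\sigma)\times(\beta+r,\beta+2r)$. This gives
\begin{equation}\label{two}
r\,w(\sigma,\beta-2r)\le\sigma K(\sigma)\,\omega(\sigma),\qquad
r\,u(\sigma,\beta+2r)\le\sigma\,w(\sigma,\beta+2r).
\end{equation}
Harnack's inequality yields $w(\sigma,\beta+2r)\le C\sqrt K\omega$, and then
$u(\sigma,\beta-2r)\le C\omega$. By monotonicity, $u$ and $w$ tend to zero at $(0,\beta)$.

Let $\beta=0$. By (H2), $\vp\to\sup\vp$ at the corner. If $c_e<c_*$ and $\xi<\infty$, the
second inequality of \eqref{two} and Harnack's inequality give
$m=u(\sigma,0)\le Cw(\sigma,2r)\to0$, which is absurd. If $c_e=c_*$, the rescaled gradient
estimate gives $\psi_t(\sigma,0)\le C/r$. Then $|\vp_\sigma(\sigma,0)|\le C\sigma^{-1/2}$, so
$\xi<\infty$.
\end{proof}

\subsection{Equivalence of the two formulations}

\begin{proposition}\label{equiv}
The map $F=(q,t)$ gives a one-to-one correspondence between jets and hodograph jets, and it
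preserves $m$ and $R$. The function $g$ has a smooth even extension. If $\beta>0$, the jet is
finite. If $\beta=0$, it is infinite for $c_e<c_*$, and finite with a vertical outlet for
$c_e=c_*$.
\end{proposition}

\begin{proof}
\emph{Step 1: the hodograph map of a jet is univalent.} Reflect the flow across the axis and
the wall. By elliptic regularity, $\vp$ is smooth on $\overline\Omega\setminus(\Gs\cup\Go)$.
Choose the continuous branch of $t$ for which $z=-R_0e(t)$ on $\Gin$. Then $t=0$ on
$\Gamma_0$, $t=\vt$ on $\Gw$, and $q=g(t)$ on $\Gin$, where $g$ has a smooth even extension.

Normalize $\psi=0$ on $\Gamma_0$. Then $\psi=m$ on $\Gw\cup\Gs$, and $\psi$ is monotone on
$\Gin$ and on $\Go$. In an infinite jet it is monotone on distant vertical sections, and
$\vp\to+\infty$. Thus $0<\psi<m$ in $\Omega$, and $n$ is the outer normal on $\Gw\cup\Gs$.
It follows that $\vp$ increases along this curve away from the inlet, as it does along
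$\Gamma_0$, and that $\vp>0$ in $\Omega$.

The map $F$ is continuous on $\overline\Omega$, to which we add the point at infinity for an
infinite jet. By \eqref{p1}, $(\vp_x,-\vp_y)$ is locally quasiregular (\cite[\S12.2]{GT}),
and it is not constant. So $F$ is open and discrete, with positive local degree. The image of
$\partial\Omega$ runs in turn along $t=0$, $q=c_e$, $t=\vt$ and the graph of $g$. About a
point off these four curves, its winding number is $1$ if $0<t<\vt$ and $g(t)<q<c_e$, is $-1$
if $0<t<\vt$ and $c_e<q<g(t)$, and is $0$ otherwise. Hence $g\le c_e$ and, since $F$ is open,
$F$ is a homeomorphism of $\Omega$ onto $G$. On $\Gin$, \eqref{p1} gives
$e\cdot\nabla\tau=\tau/R_0>0$, so $g<c_e$. The inverse of $F$ is locally quasiconformal. Thus
$(\vp,\psi)$ is a weak, and hence smooth, solution of \eqref{ch} in $G$.

\emph{Step 2: {\rm(H1)--(H3)} hold.} The fibre of $F$ over $Q\in\partial G$ is the
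intersection of the connected compact sets $\overline{F^{-1}(G\cap B_\ep(Q))}$, so it is
connected. After reflection, $F$ is open and discrete at interior points of $\Gamma_0$ and
$\Gw$. So $q<c_e$ there, and $F^{-1}$ is continuous on $\overline G\cap\{q<c_e\}$. This gives
(H1). Along the free boundary $t$ has connected fibres, so it is monotone. Let $\beta$ be its
value at the far end of $\Gs$. Then (H3) and \eqref{order} hold.

The function $p=x\sin t+y\cos t$ is bounded below and vanishes on
$\partial G\cap\{q<c_e\}$. By \eqref{hp}, $p_q=0$ on $O$ and $p_q\ge0$ on $S$. Lemma
\ref{lin}(iii) gives $p\ge0$. By \eqref{W}, $W$ vanishes on $q=g(t)$, is positive in $G$, and
has $W_t\le0$. Hence $g$ is nondecreasing, and Lemma \ref{mono} gives (H2).

\emph{Step 3: a hodograph jet gives a jet.} Define $z$ by \eqref{dz}. The form
\[
d(z-e\vp/q-n\psi/\tau)=-\vp\,d(e/q)-\psi\,d(n/\tau)
\]
has continuous coefficients wherever $\vp$ and $\psi$ are continuous. So $z$ extends
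continuously to these points, and \eqref{dz} holds in the Stieltjes sense along monotone
boundary arcs. On $q=g(t)$ it gives $dz=R_0n\,dt$, so we may normalize $z=-R_0e$ there. The
sides $t=0$ and $t=\vt$ are then mapped into the axis and the line of the wall. We have
$h(c_e,\vt)=R<R_0$, and $R>0$ because
\begin{equation}\label{yt}
y_t=-\frac{\sin t}q\vp_t+\frac{\cos t}\tau\psi_t>0 .
\end{equation}
This also shows that $0\le y\le R_0\sin\vt$.

To see that $z$ is injective, take distinct points $(q_1,t_1)$, $(q_2,t_2)$ with $q_1<q_2$,
or with $q_1=q_2$ and $t_1<t_2$. Join them in $\overline G$ through $(q_2,t_1)$. If that point
is the singular corner, use the limit $q\uparrow c_e$. By \eqref{dz}, (H2) and Lemma
\ref{corner}, $z\cdot n(t_1)$ increases along this path if $t_2>t_1$, and $z\cdot e(t_1)$
increases if $t_2\le t_1$. In both cases the total increase is positive. The Jacobian of $z$
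is $(A'\psi_t^2+B'\vp_t^2)/(q\tau)>0$ in $G$. So $\vp\circ z^{-1}$ has gradient $qe$ and
solves \eqref{p1} in $\Omega=z(G)$. The arcs $z(S)$ and $z(O)$ have the continuous unit
tangents $e$ and $n$. For $\beta>0$ we have obtained a finite jet.

Let $\beta=0$. Integrate \eqref{dz} along paths of the same kind towards $(c_e,0)$. On them
$\vp$ increases, and $\psi$ has variation at most $2m$. If $\xi=\infty$, then $x\to+\infty$
at the corner, and the jet is infinite. If $\xi<\infty$, then $x$ tends to a limit $x_0$ and
$y-\psi/\tau_e\to0$. Elsewhere $x<x_0$, since $x_q>0$ for $q<c_e$ and $x_t<0$ on $S$. So the
corner corresponds to the outlet $\{x_0\}\times[0,m/\tau_e]$, on which the velocity extends
continuously as $(c_e,0)$.
\end{proof}

\subsection{Bounds for the mass flux and the inlet speed}

For a hodograph jet, \eqref{hp}, \eqref{W} and (H2) show that $W=|\nabla W|=0$ on $q=g(t)$,
that $W>0$ for $q>g(t)$, that $p=0$ on $\partial G\cap\{q<c_e\}$, and that
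\begin{equation}\label{signs}
0\le p\le\frac m{\tau(g(0))},\qquad h\le R_0,\qquad h_t\ge0,\qquad
\int_0^\vt h(c_e,t)\,dt=\frac m{\tau_e}.
\end{equation}
For the last identity, integrate $p_t=\psi_t/\tau-h$ in $t$ and let $q\uparrow c_e$, using
$h_q\le0$. Define $\hat g\in(0,c_e)$ by $R_0\tau(\hat g)=R\tau_e$, and put
\[
J(q)=\int_0^q\tau(s)\,ds=\frac1\gamma-P,\qquad I(q)=\int_0^qs\tau'(s)\,ds=q\tau-J(q).
\]

\begin{lemma}\label{bounds}
A hodograph jet of radius $R$ satisfies $g\le\hat g$ and $c_em>J_eR\sin\vt$. If $\beta=\vt$,
it is the radial flow, with $g\equiv\hat g$ and $m=R\vt\tau_e$. If $\beta=0$, then
$m<\tau_eR\sin\vt$.
\end{lemma}

\begin{proof}
On $t=\vt$ we have $(\tau h)_q=-\tau'p_t\ge0$. So $R_0\tau(g(\vt))\le R\tau_e$, that is,
$g\le\hat g$.

The lower bound is Borda's classical momentum argument. The form
$(P-P_e)\,dy+q\cos t\,d\psi$ is closed. On the inlet it equals $(J_e+I(g))R_0\cos t\,dt$, and
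on the wall $P-P_e\le J_e$. Integrating around $G\cap\{q<q'\}$ and letting $q'\uparrow c_e$,
we get
\[
J_eR_0\sin\vt<c_em+J_e(R_0-R)\sin\vt .
\]

If $\beta=\vt$, Lemma \ref{lin}(iii) gives $p\equiv0$. Then $\psi_q=\vp_t=0$ and
$\tau h\equiv R\tau_e$ by \eqref{hp}. This is the radial flow. If $\beta=0$, \eqref{yt} gives
$y(c_e,t)\ge m\cos t/\tau_e$ for $t>0$. Hence $R\sin\vt>y(c_e,0+)\ge m/\tau_e$.
\end{proof}

\section{Auxiliary problems and existence of solutions}

Fix $0<q_1<q_0<c_e$. From a trial inlet curve we compute a potential by a linear problem. From
its values on $q=q_0$ we compute a new inlet curve by an obstacle problem.

\subsection{A linear problem with mixed boundary conditions}

\begin{proposition}\label{mixed}
Let $c_e<c_*$ and $0<\beta_0\le\beta\le\vt$, and let $g:[0,\vt]\to(0,q_1]$ be continuous and
nondecreasing. The $\vp$-equation has a unique solution $\vp[\beta,g]\in C(\overline G)$ with
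$\vp=0$ on $q=g(t)$, $\vp=1$ on $O$, and zero normal derivative on the rest of $\partial G$.
Extended by zero, it depends continuously on $(\beta,g)$ in the uniform norm. On $q=q_0$ we
have $c_0\le\vp\le1$, with $c_0>0$ independent of $(\beta,g)$. The conjugate function $\psi$
that vanishes on $t=0$ equals a constant $m[\beta,g]>0$ on $t=\vt$ and on $S$. Moreover
{\rm(H2)} holds.
\end{proposition}

\begin{proof}
Reflect evenly in $t$ and across $\sigma=0$. We get a Dirichlet problem for a uniformly
elliptic equation in divergence form, in a domain on a cylinder with a slit. Each boundary
point lies on a continuum in the complement whose diameter is bounded below. In two dimensions
this implies uniform capacity density. So the problem has a unique continuous solution, with a
H\"older bound that is uniform when $\min g$ is bounded below (\cite[Ch.~6]{HKM}). Continuous
dependence follows from compactness and uniqueness. The maximum principle gives
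$\vp[\beta_0,q_1]\le\vp\le1$, which provides $c_0$.

By the Neumann condition, $\psi$ is constant on $\{t=\vt\}\cup S$. By the H\"older bound and
scaled gradient estimates, $\psi$ is continuous at $(c_e,\beta)$. It increases strictly along
$O$ by Hopf's lemma, so $m[\beta,g]>0$. If $g$ has a smooth even extension, $\psi$ also
increases along $q=g(t)$. Then $0\le\psi\le m[\beta,g]$, so $\vp_t=-\psi_q/B'\le0$ on $S$.
Thus \eqref{order} holds, and Lemma \ref{mono} gives (H2). The general case follows by
approximating $g$.
\end{proof}

\subsection{An obstacle problem for the inlet}

Let $\kappa$ and $f$ be even $2\vt$-periodic functions lying between positive constants.
Assume that $\kappa$ is nondecreasing on $[0,\vt]$, and that $f\in C^2$ is nonincreasing
there. We seek $U\ge0$, periodic in $t$ and vanishing for small $q$, such that
\begin{equation}\label{obs}
\frac1{A'}\Big(\frac{U_q}{B'}\Big)_q+U_{tt}=\kappa(t)\,1_{\{U>0\}}\quad(q<q_0),\qquad
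U_q=B'f\quad(q=q_0).
\end{equation}
This problem does not involve $c_e$. For constant data the solution is
\begin{equation}\label{oned}
\kappa\int_0^q(A(s)-A(a))_+B'(s)\,ds,\qquad\text{where }\ \kappa\,(A(q_0)-A(a))=f .
\end{equation}

We use the following standard facts about the coercive obstacle problem on $\ep<q<q_0$ with
$U=0$ at $q=\ep$ (\cite[Ch.~1, 2]{Fr}). It has a unique solution, and the comparison principle
holds. The solution is locally bounded in $W^{2,s}$, for every $s<\infty$, in terms of the
data. At points of $\overline{\{U>0\}}$ it is nondegenerate:
$\sup_{B_r}U\ge c\,r^2\inf\kappa$ for small $r$.

Since $A(0+)=-\infty$, comparison with \eqref{oned} shows that $U$ vanishes for small $q$ and
does not depend on $\ep$ once $\ep$ is small. It also shows that $U>0$ near $q=q_0$. Hence
\eqref{obs} has a unique solution, which is even and $C^1$ up to $q=q_0$. It depends
continuously in $C^1$ on $(\kappa,f)\in L^1\times C^2$, as long as the data stay between fixed
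positive constants.

\begin{proposition}\label{inlet}
{\rm(i)} We have $\{U>0\}=\{q>\tilde g(t)\}$, where $\tilde g:[0,\vt]\to(0,q_0)$ is continuous
and nondecreasing. In this set, $\vp=U_q/B'$ and $\psi=\int_0^t\kappa-U_t$ solve \eqref{ch}.
The function $\tilde g$ depends continuously on $(\kappa,f)$ in the uniform norm, and
\begin{equation}\label{flux}
\int_0^\vt f\,dt=\int_0^\vt\kappa\,\big(A(q_0)-A(\tilde g)\big)\,dt .
\end{equation}

{\rm(ii)} If $\kappa$ is replaced by $\lambda\kappa$, then $\lambda\mapsto\tilde g(\vt)$ is an
increasing bijection of $(0,\infty)$ onto $(0,q_0)$.

{\rm(iii)} Fix $1<k<\pi/(2\vt)$. If $f\le N$ and $\tilde g(\vt)\ge s_0>0$, then
$\min\{1,\inf\kappa\}\le C\tilde g(0)^k$, where $C$ depends only on $N,s_0,k,\vt,\gamma$.
\end{proposition}

\begin{proof}
(i) Equations \eqref{ch} follow from \eqref{obs}. The function $\vp$ vanishes on the free
boundary and equals $f$ on $q=q_0$, so $0\le\vp\le\max f$. Hence
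$\{U>0\}=\{q>\tilde g(t)\}$ with $\tilde g$ upper semicontinuous, and $\vp>0$ in this set.

On $-\ep/2<t<\vt-\ep/2$, the difference $U(q,t+\ep)-U(q,t)$ is a subsolution of the
homogeneous equation where it is positive. It vanishes on the lateral sides and for small $q$,
and its $q$-derivative is nonpositive on $q=q_0$. So it is nonpositive, and $\tilde g$ is
nondecreasing.

Suppose $\tilde g(t_0-0)<\tilde g(t_0)$ for some $t_0\in(0,\vt]$. On the corresponding segment
of $t=t_0$, we have $\vp=0$ and $\psi$ constant. Then $\vp_t=-\psi_q/B'=0$ there, contrary to
Hopf's lemma. So $\tilde g$ is continuous.

If the data converge, then $\limsup\tilde g_j(t)\le\tilde g(t)$ by the convergence of $U_j$,
and $\liminf\tilde g_j(t)\ge\tilde g(t)$ by nondegeneracy. The convergence is uniform, because
the functions are monotone and the limit is continuous. Multiplying \eqref{obs} by $A'$ and
integrating gives \eqref{flux}.

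(ii) Comparison shows that the map is nondecreasing, and \eqref{oned} gives the limits $0$ and
$q_0$. Suppose $\lambda_1<\lambda_2$ give the same value $a$. In the strip $q>a$, the
difference $U_1-U_2\ge0$ is a strict supersolution. It vanishes with its gradient at
$(a,\vt)$, contrary to Hopf's lemma.

(iii) Take $k<k'<\pi/(2\vt)$. The functions $qA'$ and $qB'$ are smooth and equal $1$ at
$q=0$. So $q^k\cos k't$ is a positive supersolution of the $\vp$-equation for $|t|\le\vt$ and
$q\le q_2$, with some small $q_2\le s_0$. There $\vp=0$ on $t=\pm\vt$. Hence $\vp\le Cq^k$
and $U\le Cq^k$ for $q\le q_2$. For $2a\le q_2$, the integral in \eqref{oned} at $q=2a$ is at
least a constant $c>0$. So if also $C(2a)^k\le c\inf\kappa$, comparison on $\{q<2a\}$ gives
$\tilde g(0)\ge a$.
\end{proof}

\subsection{Existence of a connected family of solutions}

We use the continuation principle of Leray--Schauder and Browder \cite{LS,Br} in the following
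form. Let $\mathscr K$ be a nonempty closed bounded convex subset of a Banach space, and let
$T:[a,b]\times\mathscr K\to\mathscr K$ be continuous with relatively compact image. Then
$\{(\beta,g):T(\beta,g)=g\}$ contains a compact connected set that projects onto $[a,b]$.

Let $\mathscr X(c_e,R)\subset[0,\vt]\times C([0,\vt])$ be the set of pairs $(\beta,g)$ that
belong to hodograph jets of radius $R$.

\begin{proposition}\label{exist}
Let $c_e<c_*$, $0<R<R_0$ and $0<\beta_0<\vt$. Then $\mathscr X(c_e,R)$ contains a compact
connected set whose projection on the $\beta$-axis is $[\beta_0,\vt]$.
\end{proposition}

\begin{proof}
Take $q_1=\hat g$, and choose $s_0\in(0,\hat g)$ with $c_eR_0\vt\tau(s_0)\le J_eR\sin\vt$. For
a small $\ep\in(0,s_0)$, let $\mathscr K$ be the set of continuous nondecreasing functions
$g:[0,\vt]\to[\ep,\hat g]$. Given $(\beta,g)\in[\beta_0,\vt]\times\mathscr K$, let
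$\vp=\vp[\beta,g]$ and
\[
R'=R_0-\frac{R_0\int_0^\vt\tau(g)\,dt}{m[\beta,g]}
\Big(\frac{\vp(c_e,\vt)}{c_e}+\int_0^{c_e}\frac{\vp(q,\vt)}{q^2}\,dq\Big).
\]
Let $s$ be the point of $[s_0,\hat g]$ nearest to $g(\vt)+R-R'$. Solve \eqref{obs} with
$f=\vp(q_0,\cdot)$ and $\kappa=\lambda\tau(g)$, where $\lambda$ is the unique number for which
$\tilde g(\vt)=s$. Set $T(\beta,g)=\tilde g$.

By Proposition \ref{mixed} and interior estimates, $(\tau(g),f,s)$ depends continuously on
$(\beta,g)$. It ranges in a compact subset of $L^1\times C^2\times[s_0,\hat g]$ consisting of
data allowed in Proposition \ref{inlet}. By parts (i) and (ii) of that proposition, $\lambda$
and $\tilde g$ are continuous on this compact set. So $T$ is continuous, with relatively
compact image.

We show that $\tilde g\ge\ep$. The constants below do not depend on $\ep$. From \eqref{flux}
and $f\ge c_0$ we get $1\le C\lambda(1+|\log\tilde g(0)|)$. Also
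$\inf\kappa\ge\lambda\rho_e\ep$. By Proposition \ref{inlet}(iii), either $\tilde g(0)\ge1/C$ or
\[
\ep\le C\tilde g(0)^k(1+|\log\tilde g(0)|)\le C'\tilde g(0)^{(k+1)/2}.
\]
Since $k>1$, we get $\tilde g(0)\ge\ep$ if $\ep$ is small. So $T$ maps into $\mathscr K$, and
the continuation principle applies.

It remains to show that each fixed point lies in $\mathscr X(c_e,R)$. By the maximum
principle, $U_q/B'=\vp[\beta,g]$ for $g(t)<q<q_0$. Hence $\psi=\lambda\int_0^t\tau(g)$ on
$q=g(t)$, and $m[\beta,g]=\lambda\int_0^\vt\tau(g)$. Multiplying $(\vp,\psi)$ by
$R_0/\lambda$, we obtain a hodograph jet of radius $R'$. Recall that $g(\vt)=s$. If $R'<R$,
then $g(\vt)=\hat g$, so $R_0\tau(g(\vt))>R'\tau_e$. If $R'>R$, then $g(\vt)=s_0$, so
$c_em<J_eR'\sin\vt$. Both contradict Lemma \ref{bounds}. Thus $R'=R$.
\end{proof}

\section{Free boundary problem}

\subsection{Compactness of solutions}

\begin{proposition}\label{compact}
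Let $(\beta_j,g_j)\in\mathscr X(c_j,R_j)$, where $c_j\le c_*$, $c_j\to c_e>0$ and
$R_j\to R\in(0,R_0)$. Then a subsequence converges to an element of $\mathscr X(c_e,R)$. The
functions $\vp_j,\psi_j$ converge uniformly away from $q=c_e$.
\end{proposition}

\begin{proof}
By Lemma \ref{bounds}, $m_j$ and $g_j(\vt)$ are bounded below, and we may assume
$g_j\le q_1<q_0<c_e$. The function $U_j=\int_0^q\vp_jB'\,dq$ solves \eqref{obs} with
$\kappa_j=R_0\tau(g_j)$ and $f_j=\vp_j(q_0,\cdot)$. The formula for the radius gives
$\vp_j(q,\vt)\le c_*R_0$, and \eqref{flux} bounds $\int f_j$ from below. By Harnack's
inequality and interior estimates, the $f_j$ lie between positive constants and are bounded in
$C^3$. Proposition \ref{inlet}(iii) gives $\min\{1,R_0\tau(g_j(0))\}\le Cg_j(0)^k$, so
$g_j(0)$ is bounded below.

Along a subsequence, $\beta_j\to\beta$ and $(\kappa_j,f_j)$ converges in $L^1\times C^2$. By
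Proposition \ref{inlet} and interior estimates, $g_j$, $\vp_j$ and $\psi_j$ converge as
stated. The limit satisfies (H1) and (H2).

By \eqref{yt}, $\vp_j(q,t')-\vp_j(q,\vt)\le c_*R_0/\sin t'$ for $t'>0$. Integrate \eqref{ch}
over $(q,c_j)\times(t',t'')$ and use (H2). For large $j$ we obtain
\begin{align*}
0\le m_j-\psi_j(q,t'')&\le C(c_j-q)\qquad(\beta<t'<t''<\vt),\\
0\le\xi_j-\vp_j(q,t')&\le C(c_j-q)\qquad(0<t'<t''<\beta),
\end{align*}
where $C$ depends on $t',t''$ but not on $j$. So (H3) holds in the limit. Finally,
$h_q\le0\le(\tau h)_q$ on $t=\vt$, so $R_j\le h_j(q,\vt)\le R_j\tau(c_j)/\tau(q)$. Hence the
limit has radius $R$.
\end{proof}

It follows that \emph{Proposition \ref{exist} also holds for $c_e=c_*$}. Indeed, take the sets
it provides for $c_j\uparrow c_*$. Their union is relatively compact. A subsequence therefore
converges in the Hausdorff metric to a compact connected subset of $\mathscr X(c_*,R)$ with
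the same projection.

\subsection{Comparison principle}

\begin{proposition}\label{touch}
Let two hodograph jets have the same radius, with $\beta_1\le\beta_2$ and $g_1\le g_2$. Then
either they coincide, or $\beta_1<\beta_2$ and $g_1<g_2$ on $[0,\vt]$.
\end{proposition}

\begin{proof}
We have $G_2\subset G_1$. For each quantity $a$ write $\delta a=a_1-a_2$. Note that
$\delta m\le0$.

\emph{Step 1: the free streamlines.} Let $v=(m_2-\psi_2)-(m_1-\psi_1)$. Since
$(\psi_1)_q\ge0$, on $q=g_2(t)$ we have
\[
m_1-\psi_1\le R_0\int_t^\vt\tau(g_1)\le R_0\int_t^\vt\tau(g_2)=m_2-\psi_2 .
\]
Also $v=-\delta m\ge0$ on $t=0$ and $v=0$ on $t=\vt$. On $S_1$ we have $v\ge0$, and on $O_1$
we have $v_q=0$. By Lemma \ref{lin}(iii), $v\ge0$ in $G_2$. As $v=0$ on $S_2$, we get
$\delta\psi_q\le0$ there, that is, $\delta\vp_t\ge0$. The two lips coincide, so \eqref{dz}
gives
\[
\delta z(c_e,t)=-\frac1{c_e}\int_t^\vt e(s)\,\delta\vp_t(c_e,s)\,ds\qquad(t>\beta_2).
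\]
Taking components along $n(t)$, $-e(t)$ and $(0,1)$, we find
\begin{equation}\label{onS}
\delta p\ge0,\qquad\delta h\ge0,\qquad\delta y\ge0\qquad\text{on }S_2 .
\end{equation}

\emph{Step 2: the inlets.} On $O_2$, except at $t=\beta_1$, we have
$\delta p_q=(\psi_1)_q/\tau\ge0$. On $\partial G_2\cap\{q<c_e\}$ we have $\delta p=p_1\ge0$.
By \eqref{signs}, \eqref{onS} and Lemma \ref{lin}(iii), $\delta p\ge0$ in $G_2$. Thus
$\delta W_t\le0$.

On $t=\vt$ we have $\delta p=0$, so $(\tau\,\delta h)_q=-\tau'\delta p_t\ge0$. Since
$\delta h(c_e,\vt)=0$, it follows that $\delta W_q=-\delta h\ge0$ on this side. On $q=g_2(t)$
we have $\delta W=W_1\ge0$. These facts give $\delta W\ge0$ in $G_2$, and
\begin{equation}\label{lip}
\delta W(c_e,\vt)\ge W_1(g_2(\vt),\vt).
\end{equation}

Suppose $g_1(t_0)=g_2(t_0)$ for some $t_0\in[0,\vt]$. Then $\delta W$ vanishes with its
gradient at $(g_2(t_0),t_0)$. Since $\mathcal L\,\delta W=0$ and $g_2$ is smooth, Hopf's lemma
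in the reflected domain gives $\delta W\equiv0$. Then $g_1=g_2$ and $\vp_1=\vp_2$ by
\eqref{W}. So $\psi_1=\psi_2$, and $\beta_1=\beta_2$ by Lemma \ref{corner}.

\emph{Step 3: the angles.} It remains to exclude the case $g_1<g_2$ and
$\beta_1=\beta_2=\beta$. In this case $\delta m<0$. If $\beta=0$, then \eqref{signs} and
\eqref{onS} give $\delta m=\tau_e\int_0^\vt\delta h\,dt\ge0$, a contradiction.

Let $\beta>0$. At $(c_e,\vt)$ we have $\delta\vp=-\delta W<0$ by \eqref{lip}. Along $q=c_e$,
the function $\delta\vp$ is continuous, constant on $O$ and nondecreasing on $S$. So its
minimum there is $\delta\xi<0$. On $q=g_2(t)$ we have $\delta\vp\ge0$. By the maximum
principle, $\delta\vp\ge\delta\xi$ in $G_2$. Since $\delta\vp_q=A'\delta\psi_t$ and $A'>0$ for
$q<c_e$, this forces $\delta\psi_t\le0$ on $O$. By \eqref{yt},
\[
\delta y(c_e,\beta)=\frac1{\tau_e}\int_0^\beta\cos t\;\delta\psi_t(c_e,t)\,dt
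\le\frac{\cos\beta}{\tau_e}\,\delta m<0 .
\]
This contradicts \eqref{onS} if $\beta<\vt$, and the coincidence of the lips if $\beta=\vt$.
\end{proof}

\subsection{Solvability and properties of solutions}

\begin{theorem}\label{hodo}
Let $0<c_e\le c_*$ and $0<R<R_0$. For each $\beta\in[0,\vt]$ there is exactly one hodograph
jet with angle $\beta$ and radius $R$. Its inlet speed $g\in C([0,\vt])$ is continuous in
$(\beta,R)$, and is strictly increasing in $\beta$ at each point.
\end{theorem}

\begin{proof}
For $0<\beta_0<\vt$, let $\mathscr C(\beta_0)$ be the connected set given by Proposition
\ref{exist}. By Lemma \ref{bounds} it contains $(\vt,\hat g)$, and the case $\beta=\vt$ is
settled. We claim that
\begin{equation}\label{sweep}
(\beta,g)\in\mathscr X(c_e,R),\quad\beta<\beta_0,\quad(\beta',g')\in\mathscr C(\beta_0)
\quad\Longrightarrow\quad g<g' .
\end{equation}
Fix $(\beta,g)$. The set of $(\beta',g')\in\mathscr C(\beta_0)$ with $g\le g'$ is closed and
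contains $(\vt,\hat g)$. By Proposition \ref{touch} it equals the set where $g<g'$, which is
open. So it is all of $\mathscr C(\beta_0)$.

Now let $0\le\beta<\vt$. Take $\beta_j\downarrow\beta$ and
$(\beta_j,g_j)\in\mathscr C(\beta_j)$. By Proposition \ref{compact}, a subsequence converges
to some $(\beta,g^*)\in\mathscr X(c_e,R)$. This proves existence. By \eqref{sweep}, any
hodograph jet with angle $\beta$ and radius $R$ has $g\le g^*$. The two angles are equal, so
the jets coincide by Proposition \ref{touch}. Strict monotonicity now follows from
\eqref{sweep}. Continuity follows from uniqueness and Proposition \ref{compact}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{prop}]
By Theorem \ref{hodo}, $m=R_0\int_0^\vt\tau(g)\,dt$ is continuous in $(\beta,R)$ and strictly
increasing in $\beta$. Let $m_*(R)$ be its value at $\beta=0$. Theorem \ref{main} and Theorem
\ref{prop}(i),(ii) follow from Proposition \ref{equiv} and Lemmas \ref{corner} and
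\ref{bounds}. Strict convexity holds because the tangents $e(t)$ and $n(t)$ turn strictly
monotonically along $z(S)$ and $z(O)$.

For (iii), let $c_e<c_*$ and $\beta<\vt$. Smoothness away from the free boundary was noted in
Proposition \ref{equiv}. On $S$ and on $\{c_e\}\times[0,\beta)$, the map $z$ is smooth with
positive Jacobian, so $\vp$ is smooth at the corresponding points.

Near $\Gs\cap\Go$, the coordinates $(\vp,\psi)$ range over a quadrant. In them
$A(q)_{\vp\vp}+B(q)_{\psi\psi}=0$, and $v=q-c_e$ vanishes continuously on both sides. By
Caccioppoli's inequality $v\in H^1$. Two odd reflections give a weak solution of
\[
\big(A'(c_e-|v|)v_\vp\big)_\vp+\big(B'(c_e-|v|)v_\psi\big)_\psi=0 .
\]
It is $C^1$ by the De Giorgi and Schauder estimates. Since $t_\psi=A(q)_\vp$ and
$t_\vp=-B(q)_\psi$, the velocity is Lipschitz near this point.

Near the lip $z_0$, put $s=\vt-t$ and $r=(\sigma^2+s^2)^{1/2}$. The function $m-\psi$ is
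smooth and vanishes for $\sigma=0$ and for $s=0$. It is bounded below by
$\ep f(\sigma)\sin ks$, with $f$ as in the proof of Lemma \ref{lin}(ii). Hence, for some
$a>0$,
\[
m-\psi=a\sigma s+O(r^3),\qquad
\vp-\vp(z_0)=\frac a2\big(s^2-K|_{\sigma=0}\,\sigma^2\big)+O(r^3).
\]
So $|z-z_0|$ is comparable to $r^2$, and both singular values of $Dz$ are comparable to $r$.
Therefore $|D^2\vp|\le C|z-z_0|^{-1/2}$, and $|\nabla\vp(z)-\nabla\vp(z_0)|$ is comparable to
$|z-z_0|^{1/2}$. This proves (iii).
\end{proof}

\subsection{Admissible nozzles for a given mass flux}

Here $c_e<c_*$, and all jets have $\beta=0$. Put $H=m-\psi+\tau p$ in $G$, so that
$H_q=\tau'p$ and $H_t=-\tau h$. For $q\le g(t)$ set $H=R_0\int_t^\vt\tau(g)$ and $W=0$. Both
functions are then $C^1$ for $q<c_e$, and
\[
W_t=-\frac q{\tau'}H_q,\qquad W_q=\Big(R_0+\frac{H_t}\tau\Big)_+ .
\]
We have $H=m$ on $t=0$, $H=0$ on $t=\vt$, and $H=\tau_ep$ on $S$. By \eqref{signs}, $H$ is
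continuous up to $q=c_e$ and $H(c_e,\cdot)$ is concave. By Proposition \ref{compact} and the
bound on $H_q$, it depends continuously on $R$ in the uniform norm.

For radii $R_1<R_2$ let $u=H_2-H_1$. Then $(W_2-W_1)_q=b\,u_t/\tau$, where $0\le b\le1$,
$b=1$ in $G_1\cap G_2$, and $b=0$ outside $G_1\cup G_2$. Define
\[
E(v,\eta)=\int_0^{c_e}\!\!\int_0^\vt\Big(\frac q{\tau'}v_q\eta_q+\frac b\tau v_t\eta_t\Big)dt\,dq .
\]
The field $(qu_q/\tau',\,bu_t/\tau)$ is divergence free. Its first component is bounded, and
equals $u/\rho_e$ on $S$. Integrating by parts on $\{q<q'\}$ and letting $q'\uparrow c_e$, we
obtain
\begin{equation}\label{energy}
E(v,v)=\frac1{\rho_e}\int_Sv^2\,dt
\end{equation}
for $v=u$ if $m_1=m_2$, and for $v=u_-=\max\{-u,0\}$ if $m_1\le m_2$.

\begin{proof}[Proof of Theorem \ref{shape}(i)]
We first show that $G$ contains the triangle
$\Delta=\{t>0,\ 0<\sigma<(\vt-t)/\sqrt3\}$. The function $\mu(t)=R_0\int_t^\vt\tau(g)$ is
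concave and vanishes at $\vt$. By \eqref{ch}, $V(t)=\int_0^{c_e}\vp B'\,dq\ge0$ satisfies
$V'=-\mu$. Hence
\[
\int_t^\vt V\,ds\ge\mu(t)\frac{(\vt-t)^2}6 .
\]
On the other hand, $\int_t^\vt\vp(q,s)\,ds$ vanishes at $q=g(t)$, and its $q$-derivative is at
most $A'(m-\psi(q,t))\le B'\mu(t)$. So
\[
\int_t^\vt V\,ds\le\frac{\mu(t)}2\big(B(c_e)-B(g(t))\big)^2 .
\]
The two inequalities give $\Delta\subset G$.

Suppose $m_*(R_1)=m_*(R_2)$, so that $u=0$ on $t=0$. Since $\tau'\le\rho\le1$,
\[
E(u,u)\ge\iint_\Delta(u_\sigma^2+u_t^2)\,d\sigma\,dt .
\]
The linear function $w=t+\vt/3-\sigma/\sqrt3$ is positive in $\Delta$, and its normal
derivative vanishes on the hypotenuse. On $\sigma=0$ we have $w_\nu/w\ge\sqrt3/(4\vt)$.
Integrate $|\nabla u|^2\ge\nabla w\cdot\nabla\big(u^2/(w+\ep)\big)$ over $\Delta$ and let
$\ep\to0$. This gives $E(u,u)\ge\frac{\sqrt3}{4\vt}\int_Su^2$. If $\vt<\sqrt3\rho_e/4$, then
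\eqref{energy} forces $u=0$ on $S$. But $u_t(c_e,\vt)=-\tau_e(R_2-R_1)\ne0$.

So $m_*$ is injective. It is positive and continuous, and tends to zero with $R$, so it is
strictly increasing. Finally, $m_*(\hat R)<m$ by \eqref{mstar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}(ii)]
Assume that $m_*$ is nondecreasing. We deduce a stability inequality for every infinite jet,
and then show that it fails for short nozzles.

\emph{Step 1: $u\ge0$ everywhere and $u>0$ on $S$.} Fix $R_2$, and let $\mathscr A$ be the set
of $R_1\in(0,R_2)$ for which $u\ge0$ on $S$. This set is relatively closed. It contains all
small $R_1$, since by concavity $H_1\le\tau_eR_1(\vt-t)$ and $H_2\ge m_2(\vt-t)/\vt$ on $S$.

If $R_1\in\mathscr A$, then \eqref{energy} gives $(u_-)_q=0$, so $u\ge0$ everywhere. In the
strip $q>\hat g_2$ we have $b=1$ and $u\not\equiv0$, and $u_q=\tau'u/\tau$ on $S$. By Hopf's
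lemma, $u>0$ on $S$.

For radii near this $R_1$, the function $u_-$ therefore vanishes on $S$ except within distance
$\ep$ of its ends. It also vanishes on $t=0$ and $t=\vt$. The trace inequality on the two
corner squares of side $\ep$ gives $\int_Su_-^2\le C\ep E(u_-,u_-)$. For small $\ep$,
\eqref{energy} forces $u_-=0$. So $\mathscr A$ is open, and $\mathscr A=(0,R_2)$.

\emph{Step 2: stability.} Let $\eta$ be Lipschitz on $\overline{G_2}$ and vanish on $t=0$ and
$t=\vt$. Extend it to $q<g_2(t)$ independently of $q$. Testing the equation for $u$ with
$\eta^2/(u+\ep)$ and letting $\ep\to0$ gives $E(\eta,\eta)\ge\rho_e^{-1}\int_S\eta^2$. Let
$R_1\uparrow R_2$, so that $g_1\to g_2$. For every radius and every such $\eta$ we obtain
\begin{equation}\label{stable}
Q(\eta):=\iint_G\Big(\frac q{\tau'}\eta_q^2+\frac1\tau\eta_t^2\Big)dq\,dt
-\frac1{\rho_e}\int_S\eta^2\,dt\ge0 .
\end{equation}

\emph{Step 3: instability for $R$ near $R_0$.} Take $\eta_0=\tau(q)\sin t$, which corresponds
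to a horizontal translation of the flow. Since $\tau_e^2/\rho_e=I(c_e)+J_e$,
\[
Q(\eta_0)=J_e\sin\vt\cos\vt-\int_0^\vt\big(I(g)\sin^2t+J(g)\cos^2t\big)dt .
\]
Both $I$ and $J$ are at least $\tau^2/2$, because $\tau\le q$ and $\tau'\le1$. By the
Cauchy--Schwarz inequality, the integral is at least $m^2/(2\vt R_0^2)$. Lemma \ref{bounds}
gives
\[
Q(\eta_0)\le J_e\sin\vt\Big(\cos\vt-\frac{J_e\sin\vt}{2\vt c_e^2}\,\frac{R^2}{R_0^2}\Big).
\]
By the hypothesis on $\vt$, there is $c>0$ with $Q(\eta_0)\le-c$ for all $R$ near $R_0$.

The function $\eta_0$ does not vanish on $t=\vt$, but this side of $G$ shrinks to a point as
$R\to R_0$. Indeed, suppose $g(\vt)\le q'<c_e$. On $(q',c_e)\times(0,\vt)$, fix a positive
solution $w$ of the $\psi$-equation that is at most $1$ on $t=0$ and vanishes on the other
sides. Then $m-\psi\ge mw$, so
\[
R_0-R\ge m\int_{q'}^{c_e}\frac{A'}q\,|w_t(q,\vt)|\,dq .
\]
The integral is positive by Hopf's lemma. By \eqref{mstar}, this is impossible for $R$ near
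$R_0$.

Choose a logarithmic cutoff $\chi$ that vanishes near $(c_e,\vt)$, with $1-\chi$ so small in
$H^1$ that $Q(\chi\eta_0)\le Q(\eta_0)+c/2$ for all $R$. For $R$ near $R_0$, the function
$\chi\eta_0$ is allowed in \eqref{stable}, and we have a contradiction.

Hence there are $R_1<R_2$ with $m_*(R_1)>m_*(R_2)$. As $m_*(0+)=0$, the function $m_*$ is not
monotone. Let $m_*(R_2)<m<m_*(R_1)$. Then $\hat R<R_1$ by \eqref{mstar}, and $\mathscr R(m)$
contains $\hat R$ and $R_2$ but not $R_1$.
\end{proof}

\end{document}
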